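\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator*{\prolim}{``\varprojlim''}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\im}{Im}
\newcommand{\roi}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf},X}}
\newcommand{\txi}{\tilde\xi}
\newcommand{\WO}[1]{\widetilde{W_{#1}\Omega}_{\X}}
\newcommand{\To}{\longrightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{$p$-adic vanishing cycles via d\'ecalage modulo $p^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
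\maketitle

\begin{abstract}
We give a short proof of Morrow's description of truncated $p$-adic vanishing cycles as the fibre of $F-R$ on the complexes $\widetilde{W_r\Omega}$ of Bhatt--Morrow--Scholze. The fibre sequence comes from a degreewise exact sequence of pro complexes, with an explicit bound on the transition maps required.
\end{abstract}

\tableofcontents

\section{Introduction}
This note gives a direct proof of M.~Morrow's description \cite{Mor} of $p$-adic vanishing cycles in terms of the integral $p$-adic Hodge theory of \cite{BMS1}. That description is the counterpart, over a perfectoid base, of a theorem of T.~Geisser and L.~Hesselholt \cite{GH}, who work over a discretely valued field and identify vanishing cycles with the kernel of $F-R$ on a log de Rham--Witt sheaf.

Fix a perfectoid field $C$ of mixed characteristic which contains all $p$-power roots of unity, and write $\roi$ for its ring of integers. Let $\X$ be a smooth formal $\roi$-scheme with generic fibre $X$, and let $\nu:X_\proet\to\X_\et$ be the projection. The complexes
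\[\WO r:=L\eta_{[\zeta_{p^r}]-1}R\nu_*W_r(\widehat\roi_X^+)\]
have Breuil--Kisin twists $\WO r\{j\}$, whose truncations $\tau^{\le j}$ are linked by Frobenius and Restriction maps $F,R$. We prove the main theorem of \cite{Mor} (Theorem 1.1 there, in the precise form of its Theorem 3.1):

\begin{theorem}[Morrow]\label{thm_intro}
Let $N,j\ge0$. On $\X_\et$ there is a natural fibre sequence of pro complexes of sheaves
\[\tau^{\le j}R\nu_*(\Z/p^N\Z(j))\To\prolim_{r\text{ wrt }R}\tau^{\le j}\WO r\{j\}/p^N\xrightarrow{F-R}\prolim_{r\text{ wrt }R}\tau^{\le j}\WO{r-1}\{j\}/p^N.\]
\end{theorem}

The left term may equally be computed on the \'etale site of $X$ \cite[Corol.~3.17]{Sch13}, so it is the truncated complex of $p$-adic vanishing cycles.

The only earlier proof known to us is that of \cite{Mor}. It determines the fibre of $F-R$ integrally, by following Artin--Schreier operators through the torsion and cotorsion of the sheaves $R^i\nu_*W_r(\widehat\roi_X^+)$, and afterwards reduces modulo $p^N$. Since reduction need not commute with truncation, it then has to be shown that
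\begin{equation}\label{eqn_BK}
R^j\nu_*(\Z/p^N\Z)\To R^j\nu_*(\Z/p^{N-1}\Z)
\end{equation}
is surjective. This takes a substantial further argument: the study of de Rham--Witt sheaves in \cite[\S3.3]{Mor}, the $q$-de Rham calculations of \cite[\S10]{BMS2}, or, when $\X$ comes from a discretely valued field, Bloch--Kato's generation by symbols \cite{BK}.

We reduce modulo $p^N$ first. By \cite{BMS1}, the functor $L\eta_\mu$, applied to $R\nu_*\Ainf$, commutes with reduction modulo the element $\txi_N$ cutting out $W_N(\roi)$. We observe that the obstruction to such a commutation depends on the element only modulo $\mu$. As $\txi_N\equiv p^N$ mod $\mu$, the functor also commutes with reduction modulo $p^N$. All three terms of the theorem are then represented by subquotients of a single complex, and the Artin--Schreier sequence can be applied to it one degree at a time. Only surjectivity in the top degree needs anything more, and it follows from the relations $FV=p$ and $FdV=d$.

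Thus no cohomology sheaf of $R\nu_*W_r(\widehat\roi_X^+)$ is examined, and no coordinates are chosen. Besides standard facts on perfectoid spaces and the defining relations of the de Rham--Witt complex, we use only the basic properties of $\WO r$ from \cite{BMS1}, stated as Theorem \ref{thm_BMS} below. No lemma or theorem of \cite{Mor}, \cite{BMS2} or \cite{BK} is assumed. The surjectivity of (\ref{eqn_BK}) and the analogue of Theorem \ref{thm_intro} for $\mathbb A\Omega_\X$ come out as corollaries.

Several ingredients are due to others. Lemma \ref{lem_AS} is a variant of \cite[Lems.~3.5 \& 3.6]{Mor}. The principle that d\'ecalage does not change twisted Frobenius-fixed points in low degrees comes from \cite{Mor} and \cite[\S10]{BMS2}; see also \cite[\S2]{CDN}. Lemma \ref{lem_dRW} is a weak form of \cite[Thm.~A.4]{Mor}, and its proof adapts the classical argument in characteristic $p$ \cite[\S I.3]{Ill}. Lemma \ref{lem_eta} sharpens the known criterion that $L\eta_f$ commutes with reduction modulo $g$ when $H^*(M/f)$ has no $g$-torsion \cite[\S5]{Bha}. What we believe to be new is its use to pass from $\txi_N$ to $p^N$, and the degreewise argument of Section \ref{ss_end}.

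\subsubsection*{Layout of the paper}
Section \ref{s_prelim} fixes a complex representing $\WO r\{j\}$ and states what we need from \cite{BMS1}. Theorem \ref{thm_intro} is proved in Section \ref{s_main}, and the two corollaries in Section \ref{s_add}.

\section{Preliminaries}\label{s_prelim}
We keep the notation above and fix $j\ge0$ and $N\ge1$, the case $N=0$ being trivial. Arguments with elements of sheaves refer to local sections.

\subsection{Period rings and twists}
Let $A=W(\roi^\flat)$, choose $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\roi^\flat$, and for $s\in\Z$ and $r\ge0$ put
\[\mu=[\varepsilon]-1,\qquad\mu_s=\phi^s(\mu),\qquad\xi=\mu/\mu_{-1},\qquad\txi_r=\mu_r/\mu.\]
Then $\mu_s$ divides $\mu_{s+1}$, and $\phi^{-1}(\txi_r)=\xi\txi_{r-1}$ for $r\ge1$. Since $\txi_{r+n}/\txi_r$ is a sum of $p^n$ powers of $[\varepsilon]$, we have
\begin{equation}\label{eqn_cong}
\txi_{r+n}/\txi_r\equiv p^n\mod\mu\qquad(r,n\ge0).
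\end{equation}
In particular $\txi_n\equiv p^n$ mod $\mu$.

Let $\Ainf=\operatorname{Rlim}_nW_n(\widehat\roi^+_{X^\flat})$ be the period sheaf. The maps $\tilde\theta_r$ of \cite[\S3 \& \S5.1]{BMS1} identify $A/\txi_r$ with $W_r(\roi)$ and $\Ainf/\txi_r$ with $W_r(\widehat\roi_X^+)$. They send $\mu$ to $[\zeta_{p^r}]-1$, and under them $F$ and $R$ are induced by the identity and by $\phi^{-1}$ respectively.

The Breuil--Kisin twist is $W_r(\roi)\{j\}=\mu^{-j}W_r(\roi)(j)$, with $F,R$ extended by localisation; see \cite[\S4.3]{BMS1} and \cite[\S2.1]{Mor}. The Tate twist only tensors every complex below with the free $\Z_p$-module $\Z_p(j)$, so we leave it out of the notation. Our constructions involve only the ideals $(\mu_s)$, which do not depend on $\varepsilon$.

\subsection{A model for $\WO r\{j\}$}\label{ss_model}
The topos of $X_\proet$ is locally coherent \cite[Prop.~3.12]{Sch13}, so it has enough points and hence Godement resolutions \cite[VI.9 \& XVII.4.2]{SGA4}. Let $G(\mathcal F)$ be the image under $\nu_*$ of the Godement resolution of an abelian sheaf $\mathcal F$. It is a complex of acyclic sheaves in degrees $\ge0$ representing $R\nu_*\mathcal F$, and $\mathcal F\mapsto G^i(\mathcal F)(U)$ is an \emph{exact} functor for every $i$ and every $U\in\X_\et$. Enlarging the chosen family of points changes $G$ by a natural quasi-isomorphism, and the families can be chosen compatibly with morphisms of formal schemes. Everything below is therefore natural in $\X$.

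Put
\[K:=\varprojlim_nG(W_n(\widehat\roi^+_{X^\flat})).\]
The transition maps are surjective on sections, so $K$ represents $R\nu_*\Ainf$. It is a complex of sheaves of $A$-modules with a semilinear automorphism $\phi$. By exactness of $G$, its terms are $p$-torsion-free and $K/p^n=G(W_n(\widehat\roi^+_{X^\flat}))$.

Call a pair $f,g\in A$ \emph{regular} on a complex $M$ if $f$ and $g$ are injective on the terms of $M$, and $f$ is injective on the terms of $M/g$. The last condition says that $fM\cap gM=fgM$, so the notion is symmetric. Any element of $A\setminus pA$ is injective on $\widehat\roi^+_{X^\flat}$, hence on each $K/p^n$ and on $K$. Thus the pairs $(\mu,p^n)$ and $(\txi_r,p^n)$ are regular on $K$. By (\ref{eqn_cong}), so is $(\mu,\txi_r)$.

Recall that if $f$ is injective on $M$, then $L\eta_fM$ is represented by the subcomplex $\eta_fM\subseteq M[1/f]$ with terms $\{x\in f^iM^i:dx\in f^{i+1}M^{i+1}\}$. We include the twist by writing $E(M):=\mu^{-j}\eta_\mu M$, so that
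\[E(M)^i=\{x\in\mu^{i-j}M^i:\ dx\in\mu^{i+1-j}M^{i+1}\}.\]
Then $E(K/\txi_r)$ represents $\WO r\{j\}$. As $\phi^{-1}(\mu)$ divides $\mu$, the map $\phi^{-1}$ preserves $\mu^{-m}K$ for all $m\ge0$. Hence the identity and $\phi^{-1}$ induce commuting maps
\[F,R:\tau^{\le j}E(K/\txi_r)\To\tau^{\le j}E(K/\txi_{r-1}).\]
These are the maps in Theorem \ref{thm_intro}: multiplication by $\mu^j$, which trivialises the twist, turns them into the projection and $\xi^j\phi^{-1}$, as in \cite[\S2.2]{Mor}.

\begin{theorem}[{\cite[Thm.~9.2 \& \S11]{BMS1}}]\label{thm_BMS}
Let $r\ge1$ and $\mathbb A\Omega_\X=L\eta_\mu R\nu_*\Ainf$.
\begin{enumerate}
\item[(i)] The natural map $\mathbb A\Omega_\X\otimes_A^{\mathbb L}A/\txi_r\to\WO r$, that is $(\eta_\mu K)/\txi_r\to\eta_\mu(K/\txi_r)$, is a quasi-isomorphism.
\item[(ii)] The sheaves $H^i(\WO r)$ have no $p$-torsion.
\item[(iii)] There are natural isomorphisms $H^j(\WO r\{j\})\cong W_r\Omega^j_{\X/\roi}$ compatible with $F$ and $R$.
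\end{enumerate}
\end{theorem}

Here the value of $W_r\Omega^j_{\X/\roi}$ on an affine $\Spf B\in\X_\et$ is the $p$-adic completion of the group $W_r\Omega^j_{B/\roi}$ of Langer--Zink \cite{LZ}. The results are stated in \cite{BMS1} for the Zariski site. The \'etale versions follow by applying them to all affines in $\X_\et$ and passing to stalks, since $\eta_\mu$ commutes with filtered colimits.

\section{The main theorem}\label{s_main}
Write
\[\W:=W_N(\widehat\roi^+_{X^\flat}),\qquad L:=G(\W)=K/p^N,\qquad\Lambda:=G(\Z/p^N\Z)\subseteq L.\]
For $M=K$ or $L$, and $r\ge0$, define $T_r(M):=\tau^{\le j}(E(M)/\txi_r)$. Explicitly,
\[T_r(M)^i=E(M)^i/\txi_r\quad(i<j),\qquad T_r(M)^j=\{x\in M^j:dx\in\mu_rM^{j+1}\}/\txi_rE(M)^j.\]
The map $\phi^{-1}$ preserves $E(M)^i$ for $i<j$, and $\xi\phi^{-1}$ preserves $E(M)^j$. Since $\phi^{-1}(\mu_r)=\mu_{r-1}$ and $\phi^{-1}(\txi_r)=\xi\txi_{r-1}$, the identity and $\phi^{-1}$ again induce commuting maps $F,R:T_r(M)\to T_{r-1}(M)$.

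For $r\ge1$ let $S_r$ be the degreewise kernel of $F-R:T_r(L)\to T_{r-1}(L)$. These complexes form an inverse system under $F=R$. The inclusion $\tau^{\le j}\Lambda\subseteq\tau^{\le j}E(L)$ gives compatible maps $\tau^{\le j}\Lambda\to S_r$. We prove Theorem \ref{thm_intro} in the following sharper form.

\begin{theorem}\label{thm_main}
Let $r\ge1$ and $c:=N(j+1)$.
\begin{enumerate}
\item[(i)] The natural maps
\[(\tau^{\le j}E(K/\txi_r))/p^N\longleftarrow T_r(K)/p^N\To T_r(L)\]
are quasi-isomorphisms commuting with $F$ and $R$. These complexes represent $\tau^{\le j}\WO r\{j\}/p^N$.
\item[(ii)] The map $F-R:T_r(L)\to T_{r-1}(L)$ is surjective in every degree.
\item[(iii)] The map $\tau^{\le j}\Lambda\to S_r$ is injective if $r\ge c$. Its image contains the image of $S_{r+c}\to S_r$.
\end{enumerate}
\end{theorem}

Indeed, (ii) and (iii) give a short exact sequence of pro complexes
\[0\To\tau^{\le j}\Lambda\To\prolim_{r\text{ wrt }R}T_r(L)\xrightarrow{F-R}\prolim_{r\text{ wrt }R}T_{r-1}(L)\To0,\]
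and by (i) this is the fibre sequence of Theorem \ref{thm_intro}.

\subsection{D\'ecalage modulo $p^N$}
The failure of d\'ecalage to commute with a quotient can be computed exactly.

\begin{lemma}\label{lem_eta}
Let $M$ be a complex of sheaves of $A$-modules on which the pair $f,g$ is regular. Then there is a short exact sequence of complexes
\[0\To(\eta_fM)/g\To\eta_f(M/g)\To H^{\bullet+1}(M/f)[g]\To0.\]
Here $[g]$ denotes $g$-torsion, and the differential on the right is minus the Bockstein $[b]\mapsto[db/f]$. In particular, the right-hand complex depends on $g$ only modulo $f$.
\end{lemma}
\begin{proof}
Division by $f^i$ identifies $(\eta_fM)^i$ with $\{x\in M^i:dx\in fM^{i+1}\}$ and its differential with $d/f$; likewise for $M/g$. The first map is injective, because $d(gw)\in fM^{i+1}$ implies $dw\in fM^{i+1}$.

A section of the middle complex is represented by some $x\in M^i$ with
\[dx=fa+gb.\]
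Then $f\,da+g\,db=0$, so $da=ge$ and $db=-fe$ for some $e$. Thus $b$ defines a class $[b]\in H^{i+1}(M/f)$, which is killed by $g$ since $gb\equiv dx$ mod $f$. The element $x$ determines $b$ modulo $f$, and replacing $x$ by $x+gw$ adds $dw$ to $b$. So $x\mapsto[b]$ is well defined. It respects differentials, since the differential of $x$ is represented by $a$, which is sent to $[e]=-[db/f]$.

This map is surjective: a class $[b]$ is killed by $g$ exactly when $gb=dx-fa$ for some $x$ and $a$. It vanishes on $\eta_fM$, where we may take $b=0$. Conversely, if $[b]=0$, say $b=dw+fv$, then $d(x-gw)=f(a+gv)$, so $x-gw$ is a representative lying in $\eta_fM$.
\end{proof}

\begin{corollary}\label{cor_eta}
The maps $E(K)/\txi_r\to E(K/\txi_r)$ and $E(K)/p^N\to E(L)$ are injective quasi-isomorphisms.
\end{corollary}
\begin{proof}
Take $M=K$ and $f=\mu$ in the lemma. Both maps are injective, and the first is a quasi-isomorphism by Theorem \ref{thm_BMS}(i). When $r=N$ the two maps have isomorphic cokernels, because $\txi_N\equiv p^N$ mod $\mu$. So the second is a quasi-isomorphism too.
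\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
On all three complexes $F$ and $R$ are induced by the identity and $\phi^{-1}$ of $K[1/\mu]$, so the maps commute with them.

Put $P=E(K)/\txi_r$. The terms of $E(K/\txi_r)$ are $p$-torsion-free, hence so are those of its subcomplex $P$ and of the truncations of both. Their quotients by $p^N$ are therefore derived quotients, and the left arrow is a quasi-isomorphism by Corollary \ref{cor_eta}.

The right arrow is the composition
\[(\tau^{\le j}P)/p^N\To\tau^{\le j}(P/p^N)\To\tau^{\le j}(E(L)/\txi_r).\]
The first map is a quasi-isomorphism, since by Theorem \ref{thm_BMS}(ii) both sides have cohomology $H^i(P)/p^N$ in degrees $i\le j$. (So the order of truncation and reduction in Theorem \ref{thm_intro} is immaterial.) The second comes from the injective quasi-isomorphism $E(K)/p^N\to E(L)$. This is a map of complexes with $\txi_r$-torsion-free terms, so it remains a quasi-isomorphism modulo $\txi_r$.
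\end{proof}

\subsection{Artin--Schreier maps}
We need one calculation on $X_\proet$ and one on $\X_\et$. Put $\wp:=1-\phi^{-1}$.

\begin{lemma}\label{lem_AS}
For all $i,m,s\ge0$:
\begin{enumerate}
\item[(i)] $\wp:\mu^{-m}L^i\to\mu^{-m}L^i$ is surjective with kernel $\Lambda^i$;
\item[(ii)] $\wp:\mu_sL^i\to\mu_{s-1}L^i$ is bijective. In particular $\Lambda^i\cap\mu L^i=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $G^i$ is exact, it suffices to prove this with $\W$ and $\Z/p^N\Z$ in place of $L^i$ and $\Lambda^i$. Filtering by powers of $p$, we may assume $N=1$.

The site $X_\proet$ has a basis of affinoid perfectoids $U$, and $\W(U)=Q^+$ where $(Q,Q^+)$ is the tilt of the perfectoid pair attached to $U$ \cite[Corol.~4.7 \& Lem.~5.10]{Sch13}. The ring $Q^+$ is perfect, $\mu$-adically complete, and integrally closed in $Q=Q^+[1/\mu]$. Since $\mu_s=\mu^{p^s}$ in $Q^+$, the map in (ii) has the inverse $z\mapsto-\sum_{n\ge1}z^{p^n}$.

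The kernel in (i) is the sheaf of solutions of $x^p=x$, which is $\mathbb F_p$. Now let $z\in\mu^{-m}Q^+$. Finite \'etale covers are preserved by tilting \cite[Thm.~7.12]{Sch12}, so after replacing $U$ by such a cover we can solve $y^p-y=z$ in $Q$. Then $w=\mu^{m/p}y$ satisfies the monic equation $w^p-\mu^{m-m/p}w=\mu^mz$ over $Q^+$, so $w\in Q^+$. Hence $y^p\in\mu^{-m}Q^+$, and $\wp(y^p)=z$.
\end{proof}

\begin{lemma}\label{lem_dRW}
For $r\ge1$, the map of \'etale sheaves $F-R:W_{r+1}\Omega^j_{\X/\roi}/p^N\to W_r\Omega^j_{\X/\roi}/p^N$ is surjective.
\end{lemma}
\begin{proof}
It is enough to treat $N=1$. Completion does not affect a group modulo $p$, so we must show, for each affine $\Spf B\in\X_\et$, that every element of $W_r\Omega^j_{B/\roi}$ vanishes in the cokernel sheaf. The relations $FV=p$ and $FdV=d$ give
\[(F-R)V\omega=p\omega-VR\omega,\qquad(F-R)dV\omega=d\omega-dVR\omega\qquad(\omega\in W_r\Omega^\bullet_{B/\roi}).\]
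As $R$ is surjective, the first identity shows that $\im V$ vanishes in the cokernel. As $(VR)^r=0$, iterating the second shows that exact forms do too.

We may thus work modulo $\im V+\im dV$, which is a dg ideal because $xV(y)=V(F(x)y)$. Since $W_r\Omega^\bullet_{B/\roi}$ is generated as a dg algebra by $W_r(B)$, the quotient is additively generated in degree $j$ by the forms $[a]\,d[u_1]\cdots d[u_j]$. In this quotient $d[u]=d[u+1]$, and locally one of $u$, $u+1$ is a unit. So it remains to treat the forms $[a]\lambda$ with $\lambda=\dlog[u_1]\cdots\dlog[u_j]$.

The equation $b^p-b=a$ defines an \'etale cover of $\Spf B$. On this cover, since $F$ and $R$ both fix the forms $\dlog[u]$,
\[(F-R)([b]\lambda)=([b^p]-[b])\lambda\equiv[a]\lambda\mod\im V.\qedhere\]
\end{proof}

\subsection{The exact sequence}\label{ss_end}
From now on write $E=E(L)$ and $T_r=T_r(L)$. The complexes $T_r$ lie in degrees $0,\dots,j$, and $F-R$ is induced on them by $\wp$.

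\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
We first show that $\wp:E^i\to E^i$ is surjective for $i<j$. Given $z\in E^i$, Lemma \ref{lem_AS}(i) provides
\[x\in\mu^{i-j}L^i\ \text{ with }\ \wp x=z,\qquad x'\in\mu^{i+1-j}L^{i+1}\ \text{ with }\ \wp x'=dz.\]
Then $dx-x'$ is killed by $\wp$, so it lies in $\Lambda^{i+1}\subseteq\mu^{i+1-j}L^{i+1}$. Hence $x\in E^i$.

Thus $F-R:T_r\to T_{r-1}$ is surjective in degrees $<j$, and its image in degree $j$ contains the coboundaries. It remains to check surjectivity on $H^j$. By Theorems \ref{thm_main}(i) and \ref{thm_BMS}(iii), this is Lemma \ref{lem_dRW} (or trivial when $r=1$, as $T_0=0$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
For $0\le i\le j$ we have $\mu L^i\subseteq E^i\subseteq\mu^{-j}L^i$. By (\ref{eqn_cong}), each $\txi_{s+N}/\txi_s$ is divisible by $\mu$ in $A/p^N$, so $\txi_{s+c}/\txi_s$ is divisible there by $\mu^{j+1}$. Therefore
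\begin{equation}\label{eqn_sandwich}
\txi_{s+c}E^i\subseteq\mu_sL^i\subseteq\txi_sE^i\qquad(s\ge0,\ 0\le i\le j).
\end{equation}
If $r\ge c$, then $\Lambda^i\cap\txi_rE^i\subseteq\Lambda^i\cap\mu L^i=0$. This proves injectivity.

Now let $x\in E^i$ represent a section of $S_{r+c}^i$. Then $\wp x\in\txi_{r+c-1}E^i\subseteq\mu_{r-1}L^i$. By Lemma \ref{lem_AS}(ii) there is $y\in\mu_rL^i\subseteq\txi_rE^i$ with $\wp y=\wp x$. The element $x-y$ lies in $\Lambda^i$ and has the same image as $x$ in $T_r^i$. If $i=j$ it is moreover a cocycle, since $d(x-y)\in\Lambda^{j+1}\cap\mu L^{j+1}=0$. So the image of $x$ in $S_r$ comes from $\tau^{\le j}\Lambda$.
\end{proof}

This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_intro}.

\section{Addendum}\label{s_add}
Two known results follow in a few lines. Neither was used above.

\subsection{Changing the modulus}
\begin{corollary}[{\cite{BK}, \cite[\S10]{BMS2}, \cite[\S3.3]{Mor}}]
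The map (\ref{eqn_BK}) is surjective.
\end{corollary}
\begin{proof}
Let $\Phi_r$ be the fibre of $F-R:\tau^{\le j}\WO r\{j\}\to\tau^{\le j}\WO{r-1}\{j\}$. Theorem \ref{thm_main}(i) and (ii), with $N=1$, give $H^{j+1}(\Phi_r/p)=0$. So $H^j(\Phi_r/p^N)\to H^j(\Phi_r/p^{N-1})$ is surjective for each $r$. Our constructions commute with reduction from $p^N$ to $p^{N-1}$, so Theorem \ref{thm_intro} identifies the resulting map of pro sheaves with (\ref{eqn_BK}).
\end{proof}

\subsection{The sequence for $\mathbb A\Omega_\X$}
By Corollary \ref{cor_eta}, the complex $\tau^{\le j}E$ represents $\tau^{\le j}(\mathbb A\Omega_\X\{j\}/p^N)$, where $\mathbb A\Omega_\X\{j\}=\mu^{-j}\mathbb A\Omega_\X(j)$. It is preserved by $\phi^{-1}$.

\begin{corollary}[{\cite[\S10]{BMS2}, \cite[Thm.~1.2]{Mor}}]
On $\X_\et$ there is a natural fibre sequence
\[\tau^{\le j}R\nu_*(\Z/p^N\Z(j))\To\tau^{\le j}(\mathbb A\Omega_\X\{j\}/p^N)\xrightarrow{1-\phi^{-1}}\tau^{\le j}(\mathbb A\Omega_\X\{j\}/p^N).\]
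\end{corollary}
\begin{proof}
The kernel of $\wp$ on $\tau^{\le j}E$ is $\tau^{\le j}\Lambda$, and we saw that $\wp$ is surjective in degrees $<j$. Let $z\in L^j$ be a cocycle. Theorem \ref{thm_main}(ii) for $r=c+1$, together with (\ref{eqn_sandwich}), gives $x\in L^j$ with $dx\in\mu L^{j+1}$ and $\wp x-z\in\mu L^j$. By Lemma \ref{lem_AS}(ii), we may change $x$ by an element of $\mu_1L^j$ so that $\wp x=z$. Then $dx\in\Lambda^{j+1}\cap\mu L^{j+1}=0$, so $\wp$ is surjective in degree $j$ as well.
\end{proof}

\end{document}
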